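\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title[The universal polynomial for up-down numbers]{A short proof of the universal polynomial formula for up-down numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C(\sigma)$ count the permutations with a prescribed pattern $\sigma$ of rises and falls. Brown, Fink and Willbrand showed that all these numbers are given by one polynomial $\Phi$, built from the Taylor coefficients of $\tanh z$. We derive their formula by expanding a single product and summing a geometric series. The only up-down number that we need to know in advance is $C(+\cdots+)=1$. We also obtain their upper bound for $C(\sigma)$ from a rescaling of coordinates.
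\end{abstract}

\maketitle

\section{Introduction}

Fix $N\geq 1$. Read a permutation of $\{1,\ldots,N+1\}$ from left to right, and record $+1$ at each rise and $-1$ at each fall. The resulting word $\sigma\in\{1,-1\}^N$ is its \emph{signature}. The \emph{up-down number} $C(\sigma)$ counts the permutations with signature $\sigma$, and we put
$$P(\sigma)=\frac{C(\sigma)}{(N+1)!}\ .$$

Andr\'e \cite{Andre} found these numbers for alternating signatures. For general $\sigma$ there are determinantal formulae \cite{MacMahon,Niven} and an additive algorithm \cite{Bruijn}. The main theorem of Brown, Fink and Willbrand \cite{BFW} describes all of them at once: $2^NP(\sigma)$ is the value at $\sigma$ of a truncation of a polynomial $\Phi$ which does not depend on $N$. Their proof is an induction on $N$. It matches a quadratic relation for $P$ with a factorisation property of $\Phi$, and then fixes the top coefficient using the generating series of the Eulerian numbers. In noncommuting variables, the theorem amounts to a generating series for the $cd$-index of the Boolean algebra, which Stanley \cite{Stanley} obtained within the theory of Eulerian posets (see also \cite{Ehrenborg}).

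The work closest to ours is that of Oshanin and Voituriez \cite{OV}, surveyed in \cite[\S2.2]{OVNVH}. They observed that the correlations of the rises and falls of a random sequence factorise across gaps. They then evaluated the correlations of consecutive signs by setting up and solving a separate recursion. Together with Fourier inversion on $\{1,-1\}^N$, these results yield the theorem, and this is the shortest earlier route known to us.

In this paper we keep their factorisation and remove the separate evaluation. We expand $P(\sigma)$ with the correlations left as unknowns, and notice that \emph{the expansion determines its own coefficients} as soon as we substitute $\sigma=+\cdots+$. The proof therefore needs no induction, no recurrence relation, and nothing about Eulerian numbers or alternating permutations. The principle behind this step is known: a stationary one-dependent sequence of signs is determined by the probabilities of its constant runs \cite{AGKV,BDF}. Pitman and You used it to recover the Eulerian generating series, and our equation (\ref{geom}) is equivalent to a special case of \cite[Theorem 2.1]{PY}. Our contribution is to get both the shape of $\Phi$ and its coefficients from one identity. None of the results just cited is used in the proof.

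We also give a short proof of the other theorem of \cite{BFW}, an upper bound for $P(\sigma)$, which is proved there through a chain of inductive inequalities.

The two theorems are stated in \S2. In \S3 we record two elementary properties of random curves, and \S4 contains the proofs.

\section{Statement of results}

A function on $\{1,-1\}^N$ is represented by exactly one polynomial in $s_1,\ldots,s_N$ of degree at most one in each variable. Let $c_N$ and $p_N$ be the polynomials which represent $C$ and $P$.

\subsection{The universal polynomial}
A finite set $A$ of positive integers splits into \emph{runs}, that is, maximal subsets of consecutive integers. The list $(i_1,\ldots,i_k)$ of their sizes is the \emph{run-type} of $A$. Write $s_A=\prod_{a\in A}s_a$, and define numbers $T_i$ by
$$\tanh z=\sum_{i\geq 0}T_i\,z^{i+1}=z-\frac{z^3}{3}+\frac{2z^5}{15}-\cdots\ .$$

\begin{defn}
The \emph{universal polynomial} is the formal sum
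$$\Phi=\sum_{A}T_{i_1}\cdots T_{i_k}\,s_A$$
over all finite sets $A$ of positive integers, where $(i_1,\ldots,i_k)$ is the run-type of $A$ and the empty set contributes $1$. Its truncation $\Phi_N$ is the same sum restricted to $A\subseteq\{1,\ldots,N\}$.
\end{defn}

\begin{thm}[{\cite[Theorem 2.4]{BFW}}]\label{thmphi}
For every $N\geq 1$,
$$p_N=2^{-N}\,\Phi_N\qquad\text{and}\qquad c_N=(N+1)!\,2^{-N}\,\Phi_N\ .$$
\end{thm}

Since $\Phi_N$ has degree at most one in each variable, both assertions say that $2^NP(\sigma)=\Phi_N(\sigma)$ for every $\sigma\in\{1,-1\}^N$.

\begin{example}
We have
$$\Phi_4=1-\tfrac13(s_1s_2+s_2s_3+s_3s_4)+\tfrac2{15}\,s_1s_2s_3s_4\ ,$$
so that $C(+--+)=\frac{120}{16}\big(1+\frac13+\frac2{15}\big)=11$.
\end{example}

\subsection{An upper bound}
An \emph{island} of a signature is a maximal block of equal signs. Let $P(i_1,\ldots,i_n)$ be the value of $P$ on a signature whose successive islands have lengths $i_1,\ldots,i_n$. The sign of the first island is immaterial, because reversing the order of the values in a permutation changes every sign. For a single island, $P(i_1)=1/(i_1+1)!$.

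\begin{thm}[{\cite[Theorem 2.9]{BFW}}]\label{thmbound}
For $n\geq2$ and $i_1,\ldots,i_n\geq1$,
$$P(i_1,\ldots,i_n)\leq\frac{(i_2+1)\cdots(i_{n-1}+1)}{(i_1+i_2+1)\cdots(i_{n-1}+i_n+1)}\cdot\frac1{i_1!\cdots i_n!}\ .$$
\end{thm}

\section{Two properties of random curves}

Let $X_1,X_2,\ldots$ be independent and uniform on $(0,1)$. Ties have probability zero and are ignored. Put
$$\eps_a=\operatorname{sign}(X_{a+1}-X_a)\ ,\qquad t_i=\E(\eps_1\cdots\eps_i)\ ,\qquad t_0=1\ .$$

\subsection{The signature}
All orderings of $X_1,\ldots,X_{N+1}$ are equally likely, so
\begin{equation}\label{prob}
P(\sigma)=\Pr(\eps_1=\sigma_1,\ldots,\eps_N=\sigma_N)\ .
\end{equation}

\subsection{Factorisation over runs}
The product of the signs $\eps_a$ over a run $\{b,\ldots,c\}$ involves only $X_b,\ldots,X_{c+1}$, and has mean $t_{c-b+1}$. The next run starts at $c+2$ or later, so different runs involve disjoint sets of variables. By independence, if $A$ has run-type $(i_1,\ldots,i_k)$, then
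\begin{equation}\label{factor}
\E\prod_{a\in A}\eps_a=t_{i_1}\cdots t_{i_k}\ .
\end{equation}

\section{Proofs}

\subsection{Proof of theorem \ref{thmphi}}
The product $\prod_{a=1}^N(1+\sigma_a\eps_a)$ equals $2^N$ if $\eps_a=\sigma_a$ for all $a$, and vanishes otherwise. Multiply it out and take expectations. By (\ref{prob}) and (\ref{factor}),
\begin{equation}\label{expand}
2^NP(\sigma)=\sum_{A\subseteq\{1,\ldots,N\}}t_{i_1}\cdots t_{i_k}\prod_{a\in A}\sigma_a\ ,
\end{equation}
where $(i_1,\ldots,i_k)$ is the run-type of $A$. This is the theorem, provided that $t_i=T_i$ for all $i$.

To see that this is so, put $\sigma=+\cdots+$ in (\ref{expand}). Only one permutation is increasing, so the left side is $2^N/(N+1)!$. On the right, join $a$ to $a+1$ for each $a\in A$. This divides $\{1,\ldots,N+1\}$ into intervals, and every division into intervals comes from exactly one $A$. A run of size $i$ gives an interval of size $i+1$, and the remaining intervals are single points, to which we attach the factor $t_0=1$. Hence
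\begin{equation}\label{comp}
\frac{2^N}{(N+1)!}=\sum_{r\geq1}\ \sum_{\substack{n_1+\cdots+n_r=N+1\\ n_1,\ldots,n_r\geq1}}t_{n_1-1}\cdots t_{n_r-1}\ ,
\end{equation}
which also holds for $N=0$. Multiply by $z^{N+1}$ and sum over $N\geq0$. In terms of the formal series $f=\sum_{i\geq0}t_i\,z^{i+1}$, the result is
\begin{equation}\label{geom}
\frac{e^{2z}-1}{2}=f+f^2+f^3+\cdots=\frac{f}{1-f}\ .
\end{equation}
Therefore $f=(e^{2z}-1)/(e^{2z}+1)=\tanh z$, that is, $t_i=T_i$. \qed

\subsection{Proof of theorem \ref{thmbound}}
Write $j=i_{n-1}$ and $k=i_n$. As in \cite{BFW}, it is enough to show that
\begin{equation}\label{step}
P(i_1,\ldots,i_n)\leq P(i_1,\ldots,i_{n-1})\,\frac{j+1}{(j+k+1)\,k!}\ ,
\end{equation}
since iterating this down to $P(i_1)=1/(i_1+1)!$ gives the theorem. We may suppose that the signature ends with $j$ rises followed by $k$ falls.

Let $m=i_1+\cdots+i_{n-1}+1$, and let $\Omega\subset(0,1)^m$ be the set of points whose signature consists of the first $n-1$ islands. By (\ref{prob}), $\vol\Omega=P(i_1,\ldots,i_{n-1})$. For $0<v<1$, multiply the last $j+1$ coordinates of a point of $\Omega$ by $v$. They remain increasing, and the fall which precedes them when $n>2$ remains a fall. This linear map has determinant $v^{j+1}$ and sends $\Omega$ into $\Omega\cap\{x_m<v\}$. Consequently
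\begin{equation}\label{scale}
\vol\big(\Omega\cap\{x_m>v\}\big)\leq(1-v^{j+1})\vol\Omega\ .
\end{equation}
Given $X_{m+1}=v$, the full signature occurs exactly when $(X_1,\ldots,X_m)$ lies in $\Omega\cap\{x_m>v\}$ and $v>X_{m+2}>\cdots>X_{m+k}$. The second condition is independent of the first and has probability $v^{k-1}/(k-1)!$. Thus
$$P(i_1,\ldots,i_n)\leq\vol\Omega\int_0^1(1-v^{j+1})\,\frac{v^{k-1}}{(k-1)!}\,dv=\vol\Omega\cdot\frac{j+1}{(j+k+1)\,k!}\ ,$$
which is (\ref{step}). \qed

\begin{rem}
Inequality (\ref{scale}) bounds the law of the last point of a random curve with a given signature in terms of its last island. For earlier comparisons of this kind, see Tarrago \cite{Tarrago}.
\end{rem}

\end{document}
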